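\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,url}

\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\newton}{\operatorname{N}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Newton polygon by counting poles]{The Newton polygon of a rational plane curve by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The edges of the Newton polygon of a rational plane curve can be read off from
the zeros and poles of a parametrization $(f,g)$. We give a short proof of this
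known theorem by counting the poles of $f-g^n-g^{-n}$ in two ways. The only
tools are Gauss's lemma and the tower law for field extensions. The argument
works in every characteristic, makes no generic choice, and extends to curves of
any genus.
\end{abstract}

\maketitle

\section{Introduction}

To pass from a parametrization of a plane curve to its implicit equation one has
to eliminate the parameter. The Newton polygon of the equation is much easier to
obtain, since it depends only on the orders of the zeros and poles of the two
coordinate functions. This is the main theorem of C.~D'Andrea and M.~Sombra
in~\cite{DS10}. Here we deduce it, by one substitution, from the fact that the
degree of a rational function is its number of poles.

\bigskip
We work over an algebraically closed field $\K$ and write $\T^k:=(\K^\times)^k$.
Take $f,g\in\K(t)^\times$, not both constant, and let $C\subset\T^2$ be the
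Zariski closure of the image of
$$
\rho:\T^1\dashrightarrow\T^2\quad,\quad t\mapsto(f(t),g(t)).
$$
Up to a unit, there is a unique irreducible $E\in\K[x^{\pm1},y^{\pm1}]$ with
$E(f,g)=0$. The convex hull $\newton(E)\subset\R^2$ of its exponents is the
\emph{Newton polygon} $\newton(C)$. Polygons are always taken up to translation,
and a segment counts as a polygon with two opposite edges. The \emph{degree} of
$\rho$ is
$$
\deg(\rho):=[\K(t):\K(f,g)].
$$
The push-forward cycle $\rho_*(\T^1)=\deg(\rho)[C]$ has equation
$E^{\deg(\rho)}$, and its Newton polygon is by definition that of this equation.

To each $v\in\PP^1$ we attach the vector
$\ord_v(\rho):=(\ord_v(f),\ord_v(g))\in\Z^2$, where $\ord_v$ is the order of
vanishing at $v$. Only finitely many of these vectors are non-zero, and their sum
is zero. If we turn them clockwise through a right angle and lay them end to end,
in the counterclockwise order of their directions, they therefore close up into a
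convex lattice polygon $P((\ord_v(\rho))_{v\in\PP^1})$. Its inner normals point
along the non-zero $\ord_v(\rho)$, and each edge is as long as the sum of those
$\ord_v(\rho)$ which point along its inner normal.

\begin{theorem}\label{mt}
Every non-constant rational map $\rho:\T^1\dashrightarrow\T^2$ satisfies
$$
\newton(\rho_*(\T^1))=\deg(\rho)\newton(C)=P\big((\ord_v(\rho))_{v\in\PP^1}\big).
$$
\end{theorem}

This is \cite[Thm.~1.1]{DS10}, where it is traced to the work of A.~Dickenstein,
E.-M.~Feichtner, B.~Sturmfels and J.~Tevelev \cite{Tev07,DFS07,ST08}.
Remark~\ref{insep} explains the meaning of $\deg(\rho)$ for inseparable maps.

\begin{example}\label{ex}
Let
$$
f(t)=\frac{t+1}{t(t-1)}\quad,\quad g(t)=t^2.
$$
Then $\deg(\rho)=1$, because $t=(fg-1)/(f+1)$. The non-zero vectors
$\ord_v(\rho)$ are $(-1,2)$, $(-1,0)$, $(1,-2)$, $(1,0)$, at $v=0,1,\infty,-1$
respectively. They give the parallelogram with vertices $(0,0)$, $(2,1)$,
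$(2,2)$, $(0,1)$, in agreement with the equation
$$
E=(y^2-y)x^2-4yx+(1-y).
$$
\end{example}

Our starting point is the classical formula
\begin{equation}\label{classical}
\text{number of poles of $f$}=\deg(\rho)\cdot\big(\text{vertical width of }\newton(C)\big).
\end{equation}
We apply it to the pair $(f-g^n-g^{-n},\,g)$, which generates the same field as
$(f,g)$ and has equation $E(x+y^n+y^{-n},y)$. For large $n$ both sides are affine
functions of $n$, and the equality of their constant terms is exactly
Theorem~\ref{mt} for the edge with inner normal $(-1,0)$. In Example~\ref{ex}
both sides equal $4n+1$. The constant $1$ is the order of the pole $t=1$ on one
side, and the length of the edge from $(2,1)$ to $(2,2)$ on the other. Any other
direction is brought to $(-1,0)$ by a monomial change of coordinates.

\bigskip
The question of predicting the Newton polytope of an implicit equation goes back
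to Sturmfels and J.-T.~Yu \cite{SY94}. For generic coefficients it has been
answered with tropical geometry \cite{STY07,DHM20}, with mixed fiber polytopes
\cite{EK08} and, for curves, with mixed subdivisions \cite{EKP10}. The subject is
surveyed in \cite{DS10b}.

Theorem~\ref{mt} allows arbitrary coefficients. Its tropical proof combines the
description of the tropicalization in \cite{Tev07,DFS07} with the
Sturmfels--Tevelev multiplicity formula \cite{ST08}. D'Andrea and Sombra count
the solutions of an auxiliary system by means of the Philippon--Sombra
refinement of the Ku\v{s}nirenko--Bern\v{s}tein theorem \cite{PS08}. They then
evaluate the resulting mixed integrals and extract the polygon from a Minkowski
sum of triangles.

There are also three classical ways of getting at a single edge. One can count
branches with the Newton--Puiseux theorem (compare \cite{DAn}), which has to be
replaced by the theory of extensions of valuations in positive characteristic.
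One can compactify $C$ in a toric surface, as in A.~Khovanski\u\i's work
\cite{Kho97}, and apply the projection formula to the boundary divisors. Or one
can apply Poisson's product formula, after identifying $E^{\deg(\rho)}$ with a
Sylvester resultant as in \cite{SW01}; this identification already contains
\eqref{classical}, as one sees by taking degrees in $y$. The gain of the present
proof is that \eqref{classical} alone suffices. Since \eqref{classical} follows
in a few lines from Gauss's lemma, we need no series expansions, intersection
multiplicities or resultants.

The ingredients are not new. Formula~\eqref{classical} is \cite[Thm.~6]{SW01},
and it is one of the auxiliary steps in \cite{DS10}. The idea of recovering the
polygon from a double count involving auxiliary curves is also in \cite{DS10}.
The substitution $x\mapsto x+y^n+y^{-n}$ is a two-sided variant of M.~Nagata's
trick for Noether normalization \cite[\S~14]{Nag62}, and the monomial change of
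coordinates is standard. What we have not seen elsewhere is the use of this
substitution to turn the formula for the width into the formula for an edge.

\bigskip
The same argument gives the version of the theorem for non-rational curves,
which is also known; compare \cite{Kho97,ST08}.

\begin{theorem}\label{genus}
Let $X$ be a smooth irreducible projective curve over $\K$, let
$\rho=(f,g):X\dashrightarrow\T^2$ be a non-constant rational map, and let $C$ be
the closure of its image. Then
$$
[\K(X):\K(f,g)]\,\newton(C)=P\big((\ord_v(\rho))_{v\in X}\big).
$$
\end{theorem}

Section~\ref{proof} contains the complete proof of Theorem~\ref{mt}, including
that of \eqref{classical}. In Section~\ref{anygenus} we derive
Theorem~\ref{genus}.

\section{Proof of Theorem \ref{mt}}\label{proof}

For $h\in\K(t)$ we write
$$
\eta(h):=\sum_{v\in\PP^1}\max\{0,-\ord_v(h)\}
$$
for its number of poles, which is zero exactly when $h$ is constant. The
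\emph{width} $w(F)$ of a non-zero $F\in\K[x,y^{\pm1}]$ is the largest exponent of
$y$ in $F$ minus the smallest one.

Let $u\in\Z^2$ be a primitive vector. We denote by $\ell_u(C)$ the lattice length
(the number of lattice points minus one) of the face of $\newton(C)$ on which
$\langle u,\cdot\rangle$ is minimal. It is zero when that face is a vertex. We
denote by $m_u(\rho)$ the sum of the integers $k_v$ over all $v\in\PP^1$ such
that $\ord_v(\rho)=k_vu$ with $k_v>0$.

\begin{lemma}\label{tower}
Let $h\in\K(t)\setminus\K$ and $g\in\K(t)^\times$, and let $F$ be an irreducible
element of $\K[x,y^{\pm1}]$ with $F(h,g)=0$. Then
$$
\eta(h)=[\K(t):\K(h,g)]\;w(F).
$$
\end{lemma}

\begin{proof}
The function $h$ is transcendental over $\K$. So if $G\in\K[x,y]$ is irreducible
and $G(h,z)=0$ for some $z\in\K(t)$, then $G$ involves $y$, the polynomial
$G(h,y)$ is irreducible over $\K(h)$ by Gauss's lemma, and
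$[\K(h,z):\K(h)]=\deg_y(G)$. We use this twice.

Write $h=p/q$ with $p,q\in\K[t]$ coprime. Taking $z=t$ and $G=q(y)x-p(y)$ gives
$$
[\K(t):\K(h)]=\max\{\deg p,\deg q\}=\eta(h).
$$
Taking $z=g$ and $G=y^{-k}F$, where $k$ is the smallest exponent of $y$ in $F$,
gives $[\K(h,g):\K(h)]=w(F)$. Now apply the tower law.
\end{proof}

\begin{proposition}\label{edge}
We have $\deg(\rho)\,\ell_{(-1,0)}(C)=m_{(-1,0)}(\rho)$.
\end{proposition}

\begin{proof}
Multiply $E$ by a power of $x$ so that $E=\sum_{i=0}^da_i(y)x^i$ with
$a_0,a_d\ne0$. Then $E$ is irreducible in $\K[x,y^{\pm1}]$, and the numbers to be
compared are
$$
\ell:=\ell_{(-1,0)}(C)=w(a_d)\quad,\quad
m:=m_{(-1,0)}(\rho)=\sum_{v:\ \ord_v(g)=0}\max\{0,-\ord_v(f)\}.
$$
For an integer $n>\max\{w(E),\eta(f)\}$ set
$$
h:=f-g^n-g^{-n}\quad,\quad F:=E(x+y^n+y^{-n},y).
$$
Then $F(h,g)=0$ and $\K(h,g)=\K(f,g)$. Moreover $F$ is irreducible, being the
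image of $E$ under an automorphism of $\K[x,y^{\pm1}]$.

\smallskip
\emph{The width of $F$.} Multiplying a non-zero $a_i(y)$ by $(x+y^n+y^{-n})^i$
raises its largest exponent of $y$ by $ni$ and lowers its smallest one by $ni$.
As $n>w(E)$, both extreme exponents of $y$ in $F$ come from the term $i=d$ alone.
Hence
$$
w(F)=2nd+\ell.
$$

\emph{The poles of $h$.} If $\ord_v(g)\ne0$, then $g^n+g^{-n}$ has a pole of
order $n|\ord_v(g)|$ at $v$. As $n>\eta(f)$, so does $h$. If $\ord_v(g)=0$, then
$g^n+g^{-n}$ is regular at $v$, so $v$ contributes equally to $\eta(h)$ and to
$\eta(f)$. Hence
$$
\eta(h)=n\sum_v|\ord_v(g)|+m=2n\,\eta(g)+m.
$$
This is positive, because if $g$ is constant then $m=\eta(f)>0$. Thus
$h\notin\K$.

\smallskip
Lemma~\ref{tower} now gives
\begin{equation}\label{count}
2n\,\eta(g)+m=\deg(\rho)\,(2nd+\ell)
\end{equation}
for all large $n$. Comparing constant terms, we get $m=\deg(\rho)\,\ell$.
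\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}]
Set $\delta:=\deg(\rho)$. The exponents of $E^\delta$ lie in $\delta\newton(E)$,
and its coefficients at the vertices of this polygon are the $\delta$-th powers
of the vertex coefficients of $E$. This gives the first equality.

A convex polygon is determined up to translation by the inner normals and the
lengths of its edges. So the second equality says that
\begin{equation}\label{all}
\delta\,\ell_u(C)=m_u(\rho)\quad\text{for every primitive }u\in\Z^2.
\end{equation}
Given $u$, choose $A=(A_{ij})\in\GL_2(\Z)$ with $Au=(-1,0)$, and take
$x':=x^{A_{11}}y^{A_{12}}$ and $y':=x^{A_{21}}y^{A_{22}}$ as coordinates on
$\T^2$. In these coordinates the map becomes
$\rho'=(f^{A_{11}}g^{A_{12}},f^{A_{21}}g^{A_{22}})$, which again has degree
$\delta$. Since $\ord_v(\rho')=A\ord_v(\rho)$, we have
$m_u(\rho)=m_{(-1,0)}(\rho')$.

The equation of the curve $C'$ parametrized by $\rho'$ is $E$ rewritten in
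$x',y'$. A monomial with exponent $e$ in $x',y'$ has exponent $A^{\top}e$ in
$x,y$, and $\langle u,A^{\top}e\rangle=\langle(-1,0),e\rangle$. As $A^\top$
preserves lattice lengths, $\ell_u(C)=\ell_{(-1,0)}(C')$. Thus \eqref{all} is
Proposition~\ref{edge} for $\rho'$.
\end{proof}

\begin{remark}\label{insep}
In \cite{DS10} the degree of $\rho$ is introduced as the number of points in a
generic fiber. This equals $[\K(t):\K(f,g)]$ whenever $\rho$ is separable, and in
particular in characteristic zero. For inseparable maps, it is the degree of the
field extension that enters the definition of the push-forward, and the theorem
has to be read with it. For instance, in characteristic $p>0$ the map
$t\mapsto(t^p,t^p)$ is injective, but its multiplicities give $p$ times the
segment $\newton(x-y)$.
\end{remark}

\section{The Case of Arbitrary Genus}\label{anygenus}

Let $X$ be as in Theorem~\ref{genus}. We use the following standard fact
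\cite[Thm.~1.4.11]{Sti09}: a non-constant $h\in\K(X)$ has exactly
$[\K(X):\K(h)]$ poles and exactly as many zeros, counted with multiplicity.

\begin{proof}[Proof of Theorem~\ref{genus}]
Replace $\PP^1$ by $X$ and $\K(t)$ by $\K(X)$ in Section~\ref{proof}. The
projective line was used there only through two properties. The first is the
equality $[\K(t):\K(h)]=\eta(h)$ for non-constant $h$, which includes the
existence of a pole. The second is that a non-zero function has as many zeros as
poles. Both hold on $X$ by the fact just quoted, so Lemma~\ref{tower},
Proposition~\ref{edge} and \eqref{all} follow as before.
\end{proof}

\begin{thebibliography}{DHM20}

\bibitem[DAn]{DAn}
C. D'Andrea, \emph{Implicitaci\'on a la Newton-Puiseux.} Lecture slides,
\url{https://www.ub.edu/arcades/alcala.pdf}.

\bibitem[DS10a]{DS10}
C. D'Andrea, M. Sombra, \emph{The Newton polygon of a rational plane curve.}
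Math. Comput. Sci. {\bf 4} (2010) 3--24; arXiv:0710.1103.

\bibitem[DS10b]{DS10b}
C. D'Andrea, M. Sombra, \emph{Rational parametrizations, intersection theory, and
Newton polytopes.} In \textsl{Nonlinear computational geometry}, IMA Vol. Math.
Appl. {\bf 151}, Springer, 2010.

\bibitem[DFS07]{DFS07}
A. Dickenstein, E.-M. Feichtner, B. Sturmfels, \emph{Tropical discriminants.}
J. Amer. Math. Soc. {\bf 20} (2007) 1111--1133.

\bibitem[DHM20]{DHM20}
A. Dickenstein, M.I. Herrero, B. Mourrain, \emph{Curve valuations and mixed
volumes in the implicitization of rational varieties.} arXiv:2010.02093.

\bibitem[EKP10]{EKP10}
I. Emiris, C. Konaxis, L. Palios, \emph{Computing the Newton polygon of the
implicit equation.} Math. Comput. Sci. {\bf 4} (2010) 25--44; arXiv:0811.0103.

\bibitem[EK08]{EK08}
A. Esterov, A. Khovanski\u\i, \emph{Elimination theory and Newton polytopes.}
Funct. Anal. Other Math. {\bf 2} (2008) 45--71.

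\bibitem[Kho97]{Kho97}
A. Khovanski\u\i, \emph{Newton polytopes, curves on toric surfaces, and inversion
of Weil's theorem.} Russian Math. Surveys {\bf 52} (1997) 1251--1279.

\bibitem[Nag62]{Nag62}
M. Nagata, \textsl{Local rings.} Interscience, 1962.

\bibitem[PS08]{PS08}
P. Philippon, M. Sombra, \emph{A refinement of the
Bern\v{s}tein--Ku\v{s}nirenko estimate.} Adv. Math. {\bf 218} (2008) 1370--1418.

\bibitem[SW01]{SW01}
J.R. Sendra, F. Winkler, \emph{Tracing index of rational curve parametrizations.}
Comput. Aided Geom. Design {\bf 18} (2001) 771--795.

\bibitem[Sti09]{Sti09}
H. Stichtenoth, \textsl{Algebraic function fields and codes.} Second edition,
Springer, 2009.

\bibitem[ST08]{ST08}
B. Sturmfels, J. Tevelev, \emph{Elimination theory for tropical varieties.}
Math. Res. Lett. {\bf 15} (2008) 543--562.

\bibitem[STY07]{STY07}
B. Sturmfels, J. Tevelev, J. Yu, \emph{The Newton polytope of the implicit
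equation.} Moscow Math. J. {\bf 7} (2007) 327--346.

\bibitem[SY94]{SY94}
B. Sturmfels, J.-T. Yu, \emph{Minimal polynomials and sparse resultants.} In
\textsl{Zero-dimensional schemes (Ravello, 1992)}, 317--324, De Gruyter, 1994.

\bibitem[Tev07]{Tev07}
J. Tevelev, \emph{Compactifications of subvarieties of tori.} Amer. J. Math.
{\bf 129} (2007) 1087--1104.

\end{thebibliography}

\end{document}
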